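\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator*{\res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tu}{\tilde{u}}
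\newcommand{\tw}{\tilde{w}}
\renewcommand{\a}{\alpha}
\renewcommand{\k}{\kappa}
\begin{document}
\title[Non-persistence of KP-II solitons for water waves]
{Non-persistence of elastic and resonant line solitons of the KP-II equation in the water wave problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the X-shaped and Y-shaped solitons of the KP-II equation do not persist as pure travelling waves of the full three-dimensional gravity water wave problem. Under uniform bounds in the long wave scaling, a steady wave of speed $c$ which is close to such a soliton carries a wake whose energy flux is at least a constant multiple of $(c^2-1)^4$. This holds for every elastic $2$-line soliton of O-type or P-type and for every resonant Y-soliton. We also prove, with no assumption on the interaction region, that three small solitary water waves never form an exact resonant triad.
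\end{abstract}
\maketitle

\section{Introduction}
The KP-II equation
\begin{equation}\label{eq:KP}
\pd_x(4\pd_tu+\pd_x^3u+3\pd_x(u^2))+3\pd_y^2u=0
\end{equation}
is the basic model for long gravity waves on shallow water whose crests are nearly parallel (\cite{KP,AL}).
\par
Its multi-line solitons are webs made of two kinds of junctions (see \cite{CK}). Two crests may cross elastically and form an X, or three crests may be in resonance and form a Y. Each junction moves rigidly and leaves nothing behind. Since the work of Miles \cite{Miles}, these solutions have been used to describe the oblique interaction and the Mach reflection of solitary water waves. See \cite{LYK,Tanaka} for experiments and computations.
\par
Within \eqref{eq:KP}, stability of one line soliton is studied in \cite{Miz15,Pompili}, and an $L^\infty$ bound for perturbed multi-line solitons is given in \cite{Wu}. Mizumachi proved linear stability of the elastic $2$-line solitons in \cite{Miz23} and spectral stability of the Y-solitons in \cite{Miz26}. The motivation stated in \cite{Miz23} is the question whether such patterns persist when integrability is lost (see also \cite{AbCu}).
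\par
In this paper we study that question for the water wave problem itself, and we show that the junctions do not persist as pure waves. Let the depth and the gravity be $1$. Consider steady waves of speed $c\to1$ which obey uniform bounds in the KP scaling, are low away from a cone containing the crests, and converge locally to an X-shaped or a Y-shaped soliton. We prove that
\begin{equation}\label{eq:intro}
\text{the energy flux at infinity outside the cone}\ \ge\ C_0(c^2-1)^4
\end{equation}
with $C_0>0$ (see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). No value of the soliton parameters is exceptional. Thus the oblique interaction of solitary water waves in the KP regime is inelastic. For Y-shaped waves we have a second result, which needs neither uniform bounds nor closeness to a KP soliton: three small solitary waves never form a pure junction (see Theorem~\ref{thm:Y}).
\par
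The flux \eqref{eq:intro} corresponds to a wake whose size, relative to the solitons, is of first order in the amplitude. This is a transverse effect. For waves moving in one direction, Kodama's normal form removes the first correction to the KdV equation (see \cite{HK}, and \cite{Kodama} for the formal first correction to \eqref{eq:KP}). Following the same idea, we find that for steady oblique waves everything can be removed except one term, $\pd_x(\pd_x^{-1}\pd_yu)^2$. We prove that this term emits waves by continuing its scattering amplitude to a complex spectral curve and finding a pole there.
\par
The difficulty is that we know no rate of convergence to the soliton, so we cannot expand the water wave around it. Moreover, the steady problem is not a well-posed evolution in $y$. We avoid both points by inserting the water wave itself into the Lax operator of the stationary KP-II equation, which is the good Boussinesq equation (cf.\ \cite{DTT}). As in the formal perturbation theory of \cite{KN}, the reflection coefficient then obeys an exact equation in $y$. The estimates needed to use that equation come from an exact energy flux identity, which plays the role of the monotonicity formula of \cite{dBM}.
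\par
Inelasticity of soliton collisions was proved for the quartic KdV equation by Martel and Merle \cite{MM11,MM15} and by Liu and Yang \cite{LY}. As in \cite{MM15,LY}, our obstruction comes from the interaction of one soliton with the tail of the other. For parallel solitary water waves, a dispersive residue was found formally in \cite{SM} and numerically in \cite{CGHHS}. Among the rigorous results on three-dimensional gravity waves are the existence of doubly periodic waves \cite{IP}, linear transverse stability of small solitary waves \cite{RS} and non-existence of fully localized waves \cite{LN}. We know of no earlier rigorous result on steady junctions of solitary gravity waves.
\par
Our results concern steady waves with one junction. We do not construct a steady wave with a wake, and the existence of such a wave remains open.

\section{Preliminaries}
\subsection{Two-phase solitons}\label{subsec:sol}
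Travelling waves $u(x-\frac34t,y)$ of \eqref{eq:KP} are described by
\begin{equation}\label{eq:B}
u_y=w_x\,,\quad 3w_y+\pd_x(u_{xx}+3u^2-3u)=0\,.
\end{equation}
Let $\theta(\k)=\k x+\k^2y$, $\Omega(\k)=\k^3-\frac34\k$ and
$$\mC=\{(p,q)\in\C^2\mid p^2+pq+q^2=\tfrac34\}\,.$$
We write $k=p-q$ and $a=p+q$. The curve $\mC$ is a connected Riemann surface, on which $k^2+3a^2=3$ and $\Omega(p)=\Omega(q)$.

Take real points $(p_j,q_j)\in\mC$, $j=1,2$, with $k_1k_2\ne0$ and $a_1\ne a_2$. Let
\begin{gather*}
\vartheta_j=k_j(x+a_jy)\,,\quad E_j=e^{\vartheta_j}\,,\quad \tau(E_1,E_2)=1+E_1+E_2+AE_1E_2\,,\\
A=\frac{(p_1-p_2)(q_1-q_2)}{(p_1-q_2)(q_1-p_2)}=\frac{(a_1-a_2)^2-(k_1-k_2)^2}{(a_1-a_2)^2-(k_1+k_2)^2}\,,\\
\Pi=2\pd_x\log\tau\,,\quad U=\Pi_x\,,\quad V=\Pi_y\,.
\end{gather*}
If $0\le A<\infty$, then $(U,V)$ is a smooth solution of \eqref{eq:B}, and we call $U$ a \emph{two-phase soliton}. For $A>0$ it is an elastic $2$-line soliton of O-type or P-type. For $A=0$ it is a resonant Y-soliton, whose third phase $\vartheta_1-\vartheta_2$ also comes from a real point of $\mC$. Up to translation, scaling and the Galilean symmetry of \eqref{eq:KP}, every elastic $2$-line soliton with non-parallel crests and every Y-soliton has this form (see \cite[Section~2]{Miz23} and \cite{Miz26}).

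Since all crests have slopes $|a|<1$, the functions $U$, $V$ and their derivatives decay exponentially in the region $|x|\ge|y|$. Relabelling the crests, we may assume that
\begin{equation}\label{eq:label}
a_1\ne0\,,\quad\text{and}\quad |k_1|\le\min\{|k_2|,|k_1-k_2|\}\ \text{ if $A=0$.}
\end{equation}
Indeed, for $A=0$ we permute the three crests by dividing $\tau$ by one of its terms, and the smallest one has $k^2<3$.

\subsection{Jost solutions}
The Lax pair of \eqref{eq:B} is
\begin{equation}\label{eq:Lax}
L=\pd_x^3+(\tfrac32u-\tfrac34)\pd_x+\tfrac34(u_x+w)\,,\quad M=\pd_x^2+u\,.
\end{equation}
For arbitrary smooth $u$ and $w$, we have
\begin{equation}\label{eq:curv}
L_y-[M,L]=\tfrac32(u_y-w_x)\pd_x+\tfrac34(u_y-w_x)_x+\tfrac14\{3w_y+(u_{xx}+3u^2-3u)_x\}\,.
\end{equation}
We denote the formal transpose of $L$ by $L^*$. For $(u,w)=(U,V)$, let
\begin{align*}
\Phi(p)&=e^{\theta(p)}\frac{(p-q_1)(p-q_2)}{\tau(E_1,E_2)}\,\tau\Bigl(\frac{p-p_1}{p-q_1}E_1,\frac{p-p_2}{p-q_2}E_2\Bigr)\,,\\
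\Phi^*(q)&=e^{-\theta(q)}\frac{(q-p_1)(q-p_2)}{\tau(E_1,E_2)}\,\tau\Bigl(\frac{q-q_1}{q-p_1}E_1,\frac{q-q_2}{q-p_2}E_2\Bigr)\,.
\end{align*}
These are the standard Jost solutions (see \cite[Section~2.7]{Miz23}). They satisfy $L\Phi=\Omega(p)\Phi$, $L^*\Phi^*=\Omega(q)\Phi^*$, $\Phi_y=M\Phi$ and $\Phi^*_y=-M\Phi^*$. By \cite[Lemma~2.2]{Miz23}, the product $\Psi(p,q)=\Phi(p)\Phi^*(q)$ satisfies
\begin{equation}\label{eq:LPsi}
\mL\Psi(p,q)=0\quad\text{for $(p,q)\in\mC$,}\quad\text{where}\quad \mL f=3f_{yy}+\pd_x(f_{xxx}+6Uf_x-3f_x)\,.
\end{equation}
The same holds for the $1$-line soliton $U_1=\frac12k_1^2\sech^2(\vartheta_1/2)$ with $\Psi$ replaced by
\begin{equation}\label{eq:Psi1}
\Psi^1(p,q)=e^{k(x+ay)}\Bigl(p-\frac{a_1}2-\frac{k_1}2\tanh\frac{\vartheta_1}2\Bigr)\Bigl(q-\frac{a_1}2+\frac{k_1}2\tanh\frac{\vartheta_1}2\Bigr)\,.
\end{equation}

\subsection{Steady water waves}
A gravity wave travelling with speed $c$ along the $X$-axis is a pair $(\eta,\phi)$ such that $\phi$ is harmonic in $\{0<z<1+\eta(X,Y)\}$, $\phi_z=0$ at $z=0$, and
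\begin{equation}\label{eq:WW}
(\phi_X-c)\eta_X+\phi_Y\eta_Y=\phi_z\,,\quad \eta=c\phi_X-\tfrac12|\nabla\phi|^2\quad\text{at $z=1+\eta$.}
\end{equation}
Here $\nabla$ is the gradient in three variables. We consider smooth solutions. Let
$$c^2=1+\eps^2\,,\quad x=\eps X\,,\quad y=\eps^2Y\,,\quad \eta=\tfrac23\eps^2\zeta\,,\quad\phi=\tfrac23c\eps\varphi\,,\quad h=1+\tfrac23\eps^2\zeta\,,$$
and $\Delta_\eps=\pd_x^2+\eps^2\pd_y^2$. The equations become
\begin{gather}
\label{eq:Lap}\varphi_{zz}+\eps^2\Delta_\eps\varphi=0\,,\quad\varphi_z|_{z=0}=0\,,\\
\label{eq:mass}\zeta_x=\pd_x\int_0^h\varphi_x\,dz+\eps^2\pd_y\int_0^h\varphi_y\,dz\,,\\
\label{eq:Ber}c^{-2}\zeta=\varphi_x-\tfrac13\eps^2\varphi_x^2-\tfrac13\eps^4(\varphi_y^2+\eps^{-4}\varphi_z^2)\quad\text{at $z=h$.}
\end{gather}
Let
$$\mE=\int_0^h(\varphi_x^2+\varphi_y^2)\,dz\,,\quad \mB=2\int_0^h\varphi_x\varphi_y\,dz\,.$$
For $K>0$ and $v\in(0,1)$, let $\mW_\eps(K,v)$ be the set of solutions $(\zeta,\varphi)$ such that
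\begin{gather}
\label{H1}|\pd_{x,y}^\beta\zeta|+|\pd_{x,y}^\beta\varphi_x|+|\pd_{x,y}^\beta\varphi_y|\le K\quad\text{for $|\beta|\le8$,}\\
\label{H2}\int_\R\mE(x,y)\,dx\le K\quad\text{for $y\in\R$,}\\
\label{H3}\zeta\le(1-v)/8\quad\text{for $|x|\ge v|y|+K$.}
\end{gather}
Condition \eqref{H1} says that the wave is in the KP regime, \eqref{H2} bounds its energy per unit length, and \eqref{H3} says that the high crests lie in a cone. No decay rate is assumed.

Put $v_1=(1+v)/2$. We measure the wake by
\begin{equation}\label{eq:defW}
W=W(\zeta,\varphi)=\liminf_{y\to\infty}\sum_\pm\int_{|x|>v_1y}|\mB(x,\pm y)|\,dx\,.
\end{equation}
The physical energy flux across a line $Y=\mathrm{const}$ has density $c\int\phi_X\phi_Y\,dz\,dX=\frac29c^3\eps^4\mB\,dx$. So the left side of \eqref{eq:intro} is $\frac29c^3\eps^4W$. We call the wave \emph{pure} if $W=0$. Since $|\mB|\le\mE$, a wave is pure whenever its velocity field approaches in $L^2_{x,z}$, as $y\to\pm\infty$, sums of line solitary waves with slopes at most $v$.

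Up to Section~\ref{sec:main}, $(\zeta,\varphi)\in\mW_\eps(K,v)$ and $\eps$ is small. The letters $C$ and $b$ denote positive constants which may depend on $K$ and $v$, but not on $\eps$ or on the wave.

\subsection{The first correction to the KP-II equation}
Fix $\rho\in C[0,\frac12]$ with $\int\rho\,dz=1$ and $\int z^2\rho\,dz=0$. Let
\begin{equation}\label{eq:uw}
(u,w)=\int_0^{1/2}\rho(z)(\varphi_x,\varphi_y)\,dz\,.
\end{equation}
Then $u_y=w_x$, $u^2+w^2\le C\mE$, and $(u,w)$ is bounded in $C^8$. Let
$$R[u,w]=\pd_x\bigl(3u^2+\tfrac32u_{xx}-\tfrac23u^3-uu_{xx}+u_x^2+w^2+\tfrac12u_{yy}-\tfrac1{10}u_{xxxx}\bigr)+2\pd_y(uw)\,.$$

\begin{lemma}\label{lem:exp}
We have $3w_y+\pd_x(u_{xx}+3u^2-3u)=-\eps^2R_\eps$, where $|R_\eps-R[u,w]|\le C\eps^2$. Moreover $|\zeta-u|\le C\eps^2$.
\end{lemma}

On a soliton, all of $R$ but one term lies in the range of $\mL$.

\begin{lemma}\label{lem:NF}
For a two-phase soliton, $\mL\Pi=3\pd_x(U^2)$ and $R[U,V]=\pd_x(V^2)+\mL\Theta$, where
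$$\Theta=\tfrac2{15}y(V_{xx}+3UV)-\tfrac1{15}\Pi U-\tfrac{13}{45}U_x+\tfrac35(xU+yV)+\tfrac4{15}\Pi\,.$$
\end{lemma}
Both lemmas are proved in Appendix~\ref{app}.

\section{Energy flux outside the crests}
In this section, we show that $W$ controls the wave outside the cone, uniformly in $\eps$. Let $\la y\ra=(1+y^2)^{1/2}$, $\gamma(y)=v_1\la y\ra$ and $d=\max\{|x|-\gamma(y),0\}$.

\begin{lemma}\label{lem:ext}
There exists $\a\in(0,1)$, depending only on $K$ and $v$, such that
$$\iint_{\left||x|-\gamma(y)-s\right|\le2}\mE\,dxdy\le C(W+e^{-2\a s})\quad\text{for every $s\ge0$.}$$
\end{lemma}
\begin{proof}
Since $\phi$ is harmonic, $\pd_X(\phi_Y^2+\phi_z^2-\phi_X^2)=2\pd_Y(\phi_X\phi_Y)+2\pd_z(\phi_X\phi_z)$. Integrating in $z$ and using \eqref{eq:WW}, we obtain the conservation of energy
\begin{equation}\label{eq:energy}
\pd_X\Bigl\{\eta^2+\int_0^{1+\eta}(\phi_Y^2+\phi_z^2-\phi_X^2)\,dz\Bigr\}=2\pd_Y\int_0^{1+\eta}\phi_X\phi_Y\,dz\,.
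\end{equation}
Let $f=\varphi_x$ and $\mathbf g=(\varphi_y,\eps^{-2}\varphi_z)$, and let a bar denote the trace at $z=h$. Then \eqref{eq:energy} reads
$$\pd_x\mA=\pd_y\mB\,,\quad \mA=\eps^{-2}(c^{-2}\zeta^2-I_0)+\int_0^h|\mathbf g|^2\,dz\,,\quad I_0=\int_0^hf^2\,dz\,.$$

First, we bound $\mA$ from below. By \eqref{eq:Lap} and \eqref{H1}, $|\mathbf g|+|\mathbf g_z|\le C$. Hence
$$h|\bar{\mathbf g}|^4=\int_0^h\pd_z(z|\mathbf g|^4)\,dz\le C\int_0^h|\mathbf g|^2\,dz\,.$$
Squaring \eqref{eq:Ber} and using $\bar f=\zeta+O(\eps^2)$, we get
$$\mA\ge(1-\tfrac43\zeta-C\eps^2)\bar f^2+\eps^{-2}D+(1-C\eps^2)\int_0^h|\mathbf g|^2\,dz\,,\quad D=h\bar f^2-I_0\,.$$
Let $\delta=(1-v)/12$ and $\Sigma=\{|x|<v|y|+K\}$. Then $v_1=1-6\delta$, and $\frac43\zeta\le2\delta$ outside $\Sigma$. There the first term on the right is at least $(1-4\delta)(I_0+D)+\delta\bar f^2$. Since $|\mB|\le\mE$, it follows that
\begin{equation}\label{eq:Alow}
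\mA-v_1|\mB|\ge\delta(\mE+\bar f^2)+(\eps^{-2}+1-4\delta)D-C\mathbf 1_\Sigma\,.
\end{equation}

Next, we estimate $D$. By \eqref{eq:Lap}, $(f^2)_{zz}\ge-\eps^2\Delta_\eps(f^2)$ and $(f^2)_z|_{z=0}=0$. Thus
\begin{equation}\label{eq:D}
D=\frac12\int_0^h(h^2-z^2)(f^2)_{zz}\,dz\ge-\frac{\eps^2}2\int_0^h(h^2-z^2)\Delta_\eps(f^2)\,dz\,.
\end{equation}
With $I_2=\int_0^h(h^2-z^2)f^2\,dz$ and $\pd=\pd_x$ or $\pd_y$, we have
\begin{equation}\label{eq:D2}
\int_0^h(h^2-z^2)\pd^2(f^2)\,dz=\pd^2I_2-2\pd\bigl(I_0\pd(h^2)\bigr)+I_0\pd^2(h^2)+\bar f^2\pd h\,\pd(h^2)\,.
\end{equation}
Let $\chi=\frac12\{1+\tanh\a(x-\gamma(y)-s)\}$ and $m=\chi_x$. The first and second derivatives of $m$ are $O(\a m)$, and those of $h$ are $O(\eps^2)$. By \eqref{eq:D}, \eqref{eq:D2} and integration by parts,
\begin{equation}\label{eq:D3}
\eps^{-2}\iint_{|y|<y_0}mD\ge-C(\a+\eps^2)\iint_{|y|<y_0}m(\mE+\bar f^2)-C\sum_\pm\int_\R m\mE^{1/2}\big|_{y=\pm y_0}\,dx\,,
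\end{equation}
where $C$ does not depend on $\a$.

By \eqref{H1}, \eqref{H2}, \eqref{eq:Lap} and \eqref{eq:Ber}, $\mA\to0$ as $|x|\to\infty$, locally uniformly in $y$. Hence
$$\frac d{dy}\int_\R\chi\mB\,dx=-\int_\R m(\mA+\gamma'\mB)\,dx\,.$$
We have $|\gamma'|\le v_1$, and $\iint_\Sigma m\le C_\a e^{-2\a s}$ because $v_1>v$. Fixing $\a$ small, we deduce from \eqref{eq:Alow} and \eqref{eq:D3} that
$$\frac\delta2\iint_{|y|<y_0}m\mE\le\sum_\pm\int_\R(\chi|\mB|+Cm\mE^{1/2})\big|_{y=\pm y_0}\,dx+Ce^{-2\a s}\,.$$
The right side is bounded in $y_0$. So the Lipschitz function $y\mapsto\int m\mE\,dx$ is integrable, and therefore tends to $0$ as $|y|\to\infty$. This makes the term $m\mE^{1/2}$ disappear as $y_0\to\infty$. The part of $\int\chi|\mB|\,dx$ over $x\le v_1y_0$ disappears as well, since $\chi\le Cm$ there. We conclude that $\iint m\mE\le C(W+e^{-2\a s})$. This is the assertion on the side $x>0$, and the other side follows from the symmetry $(x,\varphi)\mapsto(-x,-\varphi)$.
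\end{proof}

\begin{corollary}\label{cor:ext}
Suppose $W\le\eps^4$ and let $\ell=3\a^{-1}\log(1/\eps)$. Then
\begin{equation}\label{eq:decay}
|R_\eps|+\sum_{|\beta|\le5}(|\pd^\beta u|+|\pd^\beta w|)\le Ce^{-\a d/5}\quad\text{for $d\le\ell+1$.}
\end{equation}
\end{corollary}
\begin{proof}
Interpolating between Lemma~\ref{lem:ext} and the $C^8$ bound on unit discs, we see that the sum is at most $C(\eps^2+e^{-\a d})^{1/3}$. For $d\le\ell+1$ we have $\eps^2\le Ce^{-2\a d/3}$. The bound for $R_\eps$ then follows from Lemma~\ref{lem:exp}.
\end{proof}

\section{The Lax operator of a water wave}
In this section, we relate the wake to the correction $R$. The linear waves of \eqref{eq:B} correspond to the following points of $\mC$:
$$p=\frac{a+i\xi}2\,,\quad q=\frac{a-i\xi}2\,,\quad a=\sqrt{1+\xi^2/3}\,.$$
Then $\theta(p)-\theta(q)=i(\xi x+\omega y)$ with $\omega=\xi a$. The roots of $\Omega(\k)=\lambda:=\Omega(p)$ are $p$, $q$ and $r=-a$. We only use $\xi$ near $[7,8]$. On this interval $8<\omega'<9.5$ and $\omega''>0$.

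Let $\mD=\{\xi\in\C\mid\operatorname{dist}(\xi,[7,8])\le t_0\}$. We fix $t_0\in(0,\a/30)$ so small that, on $\mD$, the numbers $p$ and $q$ are not real, $\Re\omega'\ge7$ and $\Re r\le\min\{\Re p,\Re q\}-1$. An \emph{amplitude} is a function
$$\fa(\xi)=P(\xi)\exp\{-(\xi-7)^{-4}-(\xi-8)^{-4}\}$$
with $P$ holomorphic near $\mD$. For a two-phase soliton, let
$$\Psi_\fa=\int_7^8\fa(\xi)\Psi(p,q)\,d\xi\,.$$
All derivatives of $\Psi_\fa$ are bounded. By integration by parts in $\xi$, they decay faster than any power outside $\{7|y|\le|x|\le10|y|\}$. In particular, their products with $U$, $V$ or a derivative of these decay rapidly on $\R^2$.

\begin{proposition}\label{prop:wake}
Let $\eps_n\to0$, $(\zeta_n,\varphi_n)\in\mW_{\eps_n}(K,v)$ and $W_n=W(\zeta_n,\varphi_n)\le\eps_n^4$. Suppose that $\zeta_n$ converges to a two-phase soliton $U$ in the sense of distributions. Then for every amplitude $\fa$,
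$$\Bigl|\iint_{\R^2}R[U,V]\Psi_\fa\,dxdy\Bigr|\le C\liminf_{n\to\infty}\eps_n^{-2}W_n^{1/2}\,,$$
where $C$ depends only on $K$, $v$, $U$ and $\fa$.
\end{proposition}

\subsection{Scattering coefficients}
Assume $W\le\eps^4$. Let $\chi_0$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let
$$\chi=\chi_0(|x|-\gamma(y)-\ell)\,,\quad(\tu,\tw)=\chi(u,w)\,,\quad\Lambda=\{\ell\le d\le\ell+1\}\,.$$
In the rest of this section, $L$ and $M$ are the operators \eqref{eq:Lax} with the potentials $(\tu,\tw)$.

For $\k\in\{p,q\}$, let $\Phi_\k$ be the solution of $L\Phi=\lambda\Phi$ which equals $e^{\theta(\k)}$ for $x\ll0$. Let $\Phi^*_\k$ be the solution of $L^*\Phi^*=\lambda\Phi^*$ which equals $e^{-\theta(\k)}$ for $x\gg0$. Both are holomorphic in $\xi$. The form
$$[f,g]=f_{xx}g-f_xg_x+fg_{xx}+(\tfrac32\tu-\tfrac34)fg$$
satisfies $\pd_x[f,g]=gLf-fL^*g$. Hence $S_{\k\k'}(\xi,y)=[\Phi_\k,\Phi^*_{\k'}]$ does not depend on $x$. Where $\tu=0$, we have
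\begin{equation}\label{eq:orth}
[e^{\theta(\k)},e^{-\theta(\k')}]=\Omega'(\k)\delta_{\k\k'}\quad\text{for $\k,\k'\in\{p,q,r\}$.}
\end{equation}

\begin{lemma}\label{lem:evol}
There exist functions $G_{ij}(x,y)$, supported in $\Lambda$ and independent of $\xi$, such that $\|G_{ij}\|_{L^2(\R^2)}\le C(W^{1/2}+\eps^3)$ and
\begin{equation}\label{eq:evol}
\pd_yS_{\k\k'}=\frac{\eps^2}4\int_\R\chi R_\eps\Phi_\k\Phi^*_{\k'}\,dx+\sum_{i+j\le2}\int_\R G_{ij}\,\pd_x^i\Phi_\k\,\pd_x^j\Phi^*_{\k'}\,dx\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mF=L_y-[M,L]$ and $f=(\pd_y-M)\Phi_\k$. Then $(L-\lambda)f=-\mF\Phi_\k$, and $f=0$ for $x\ll0$. For $x\gg0$, expanding $\Phi_\k$ in the three exponentials and using \eqref{eq:orth}, we get $[f,\Phi^*_{\k'}]=\pd_yS_{\k\k'}$. Hence $\pd_yS_{\k\k'}=-\int\Phi^*_{\k'}\mF\Phi_\k\,dx$.

By \eqref{eq:curv} and Lemma~\ref{lem:exp}, $\mF=-\frac14\eps^2\chi R_\eps+\frac32F_1\pd_x+\frac34(F_1)_x+\frac14F_2$, where
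$$F_1=\chi_yu-\chi_xw\,,\quad F_2=3\chi_yw+[\pd_x^3,\chi]u-3\chi_xu+3(\chi^2u^2)_x-3\chi(u^2)_x\,.$$
These functions are supported in $\Lambda$. Moving the derivatives in the linear terms onto the Jost solutions, we obtain \eqref{eq:evol} with $|G_{ij}|\le C(|u|+|w|)$. Lemma~\ref{lem:ext} with $s=\ell$ gives the $L^2$ bound.
\end{proof}

We write $N(y)$ for any function of the form $C\exp(C\la y\ra^{1/2})$.

\begin{lemma}\label{lem:Jost}
For $\xi\in\mD$, $t=|\Im\xi|$, $\k\in\{p,q\}$ and $j\le2$,
\begin{equation}\label{eq:Jost}
|e^{-\theta(\k)}\pd_x^j\Phi_\k|+|e^{\theta(\k)}\pd_x^j\Phi^*_\k|\le N(y)e^{t(|x|+\gamma(y))}\,.
\end{equation}
\end{lemma}
\begin{proof}
The vector $\mathbf f=(\Phi_\k,\pd_x\Phi_\k,\pd_x^2\Phi_\k+\frac34\tu\Phi_\k)^T$ solves $\mathbf f_x=(A_0+Q)\mathbf f$. Here the constant matrix $A_0$ has the simple eigenvalues $p$, $q$, $r$, and $|Q|\le C(|\tu|+|\tw|)$. So $\mathbf m=e^{-\theta(\k)}\mathbf f$ satisfies
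\begin{equation}\label{eq:Volterra}
\mathbf m(x)=(1,\k,\k^2)^T+\int_{-\infty}^xe^{(A_0-\k)(x-x')}Q(x')\mathbf m(x')\,dx'\,,
\end{equation}
with a kernel bounded by $Ce^{t(x-x')}$. Gronwall's inequality for $e^{-tx}|\mathbf m|$ gives
$$|\mathbf m(x)|\le C+Ce^{tx}\exp\Bigl(C\int|Q|\,dx'\Bigr)\int|Q|e^{t|x'|}\,dx'\,.$$
By \eqref{H2} and \eqref{eq:decay}, the two integrals are at most $C\la y\ra^{1/2}$ and $C\la y\ra^{1/2}e^{t\gamma(y)}$. This proves the bound for $\Phi_\k$. The change $x\mapsto-x$ turns $L^*$ into an operator of the form $L$, so the bound for $\Phi_\k^*$ follows too.
\end{proof}

Averaging in $\xi$ turns this growth in $y$ into decay. Let $\sigma(\xi,y)=\int\chi R_\eps\Phi_p\Phi_q^*\,dx$.

\begin{lemma}\label{lem:avg}
For every amplitude $\fa$,
$$\Bigl|\int_7^8\fa\,S_{pq}\,d\xi\Bigr|+\Bigl|\int_7^8\fa\,\sigma\,d\xi\Bigr|\le Ce^{-b|y|^{4/5}}\,.$$
\end{lemma}
\begin{proof}
Suppose $y\Im\xi\ge0$. Then $|e^{i(\xi x+\omega y)}|\le e^{t|x|-7t|y|}$. Since $|x|\le\gamma(y)+d$ and $\gamma(y)\le|y|+1$, Lemma~\ref{lem:Jost} gives
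$$|\pd_x^i\Phi_p\,\pd_x^j\Phi_q^*|\le N(y)e^{3td-2t|y|}\quad\text{for $i,j\le2$.}$$
Evaluating $S_{pq}$ at $x=0$, and using \eqref{eq:decay} and $3t\le\a/10$ for $\sigma$, we get $|S_{pq}|+|\sigma|\le N(y)e^{-2t|y|}$.

Now deform $[7,8]$ into the two segments through $\frac{15}2\pm it_0$, with the sign of $y$. This is allowed because $\fa$ is bounded in the triangle. On the new path $|\fa|\le Ce^{-bt^{-4}}$. The lemma follows from $t^{-4}+t|y|\ge|y|^{4/5}$.
\end{proof}

\subsection{The flux through the boundary layer}
Let $T=\ell^{3/2}$ and $\Lambda_T=\Lambda\cap\{|y|\le T\}$. With this choice,
\begin{equation}\label{eq:T}
N(T)=\eps^{-o(1)}\,,\quad e^{-bT^{4/5}}=o(\eps^2)\quad\text{as $\eps\to0$.}
\end{equation}

\begin{lemma}\label{lem:layer}
For every amplitude $\fa$ and $i,j\le2$,
$$\Bigl\|\int_7^8\fa\,\pd_x^i\Phi_p\,\pd_x^j\Phi_q^*\,d\xi\Bigr\|_{L^2(\Lambda_T)}\le C\,.$$
\end{lemma}
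\begin{proof}
Let $\xi\in[7,8]$ and $|y|\le T$. Then $|e^{\theta(p)}|=|e^{\theta(q)}|$. By \eqref{eq:decay}, \eqref{eq:evol}, \eqref{eq:Jost} and \eqref{eq:T},
\begin{equation}\label{eq:Sconst}
S_{\k\k'}(\xi,y)=S_{\k\k'}(\xi,0)+O(\eps)\,.
\end{equation}
Consider the part $x>0$ of $\Lambda_T$. Write the vector $\mathbf f$ associated with $\Phi_p$ as
$$\mathbf f=\sum_{\k=p,q,r}c_\k(x)e^{\theta(\k)}(1,\k,\k^2)^T\,.$$
Then $|c_\k'e^{\theta(\k)}|\le N(y)|Q||e^{\theta(p)}|$. For $\k=p,q$ we integrate from $x=+\infty$, where $c_\k=S_{p\k}/\Omega'(\k)$ by \eqref{eq:orth}. For $\k=r$ we integrate from $x=-\infty$, where $c_r=0$, and use $\Re r\le\Re p-1$. By \eqref{eq:decay}, the errors relative to $|e^{\theta(p)}|$ are at most $N(y)e^{-\a\ell/5}=N(y)\eps^{3/5}$. With the same accuracy, $\Phi_q^*$ and its first two derivatives agree with those of $e^{-\theta(q)}$. Together with \eqref{eq:Sconst}, this gives
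\begin{equation}\label{eq:layer}
\pd_x^i\Phi_p\,\pd_x^j\Phi_q^*=\frac{p^i(-q)^j}{\Omega'(p)}S_{pp}(\xi,0)e^{\theta(p)-\theta(q)}+\frac{q^i(-q)^j}{\Omega'(q)}S_{pq}(\xi,y)+O(\eps^{1/2})\,.
\end{equation}

The last term contributes $O(\eps^{1/2}T^{1/2})$ to the norm. The second contributes $O(1)$ by Lemma~\ref{lem:avg}, since $\Lambda$ has bounded width in $x$.

In the first term, $S_{pp}(\cdot,0)$ is bounded in $C^1[7,8]$ by \eqref{eq:Jost} and Cauchy's estimate. If $7|y|\le|x|\le10|y|$, its integral against $\fa$ is $O(|y|^{-1/2})$ by van der Corput's lemma. On $\Lambda$ this case occurs only for $\ell/10\le|y|\le\ell$. Otherwise the integral is $O((|x|+|y|)^{-1})$ by integration by parts. So the first term also contributes $O(1)$.

On the part $x<0$ we exchange the roles of $\Phi_p$ and $\Phi_q^*$. We obtain an expansion like \eqref{eq:layer} with $S_{qq}$ in place of $S_{pp}$, and conclude as before.
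\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wake}]
Multiply \eqref{eq:evol} for $S_{pq}$ by an amplitude $\tilde\fa$ and integrate over $[7,8]\times[-T,T]$. The left side is $o(\eps^2)$ by Lemma~\ref{lem:avg} and \eqref{eq:T}. By Lemmas~\ref{lem:evol} and \ref{lem:layer},
\begin{equation}\label{eq:key}
\Bigl|\int_{-T}^T\int_7^8\tilde\fa\,\sigma\,d\xi dy\Bigr|\le C\eps^{-2}W^{1/2}+o(1)\,.
\end{equation}

Now we let $n\to\infty$. By Lemma~\ref{lem:exp} and the $C^8$ bound, $u_n\to U$ in $C^7_{loc}$. Every limit point of $w_n$ has $x$-derivative $U_y$ and decays in $x$ by \eqref{eq:decay}. Hence $w_n\to V$ in $C^7_{loc}$. By \eqref{eq:decay} again,
$$(\tu_n,\tw_n,\chi R_{\eps_n})\to(U,V,R[U,V])\quad\text{in $L^1_x$ for each $y$.}$$
For real $\xi$ the kernel in \eqref{eq:Volterra} is bounded, so $\mathbf m$ converges uniformly in $x$ to the unique bounded solution of the limit equation.

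For the explicit Jost solutions, $e^{-\theta(p)}\Phi(p)$ and $e^{\theta(q)}\Phi^*(q)$ have limits as $x\to-\infty$ and $x\to+\infty$, respectively. These limits are polynomials in $p$ and in $q$ with real roots, so their product $\mathfrak n(\xi)$ is holomorphic and has no zero on $\mD$. Divided by these limits, the explicit solutions satisfy the limit equations. Thus $\Phi_p\Phi_q^*\to\Psi(p,q)/\mathfrak n$ boundedly for each $y$.

Take $\tilde\fa=\mathfrak n\fa$. Then $\int\tilde\fa\sigma\,d\xi\to\int R[U,V]\Psi_\fa\,dx$ for each $y$. By Lemma~\ref{lem:avg}, we may apply dominated convergence in \eqref{eq:key}, and the proposition follows.
\end{proof}

\section{The radiation amplitude of a two-phase soliton}
This section concerns only the explicit solutions of Section~\ref{subsec:sol}.

\begin{proposition}\label{prop:nonzero}
For every two-phase soliton, there exists an amplitude $\fa$ such that $\iint R[U,V]\Psi_\fa\,dxdy\ne0$.
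\end{proposition}

\subsection{Reduction to a Mellin transform}
Define $s_j=s_j(p,q)$ by $\theta(p)-\theta(q)=s_1\vartheta_1+s_2\vartheta_2$, that is,
$$s_1=\frac{k(a-a_2)}{k_1(a_1-a_2)}\,,\quad s_2=\frac{k(a-a_1)}\mu\,,\quad\mu=k_2(a_2-a_1)\ne0\,.$$
Then
\begin{equation}\label{eq:H}
(V^2-a_1^2U^2)\pd_x\Psi(p,q)=E_1^{s_1}E_2^{s_2}H(E_1,E_2;p,q)\,,
\end{equation}
where $H$ is a polynomial in $p$, $q$ and the ratios of the terms of $\tau$ to $\tau$.

We continue the Mellin transform of $H$ in the usual way (cf.\ \cite{NP}). Cut the $(\vartheta_1,\vartheta_2)$-plane into four quadrants, with coordinates $t_j=e^{-|\vartheta_j|}$. If $A=0$, cut the first quadrant along the diagonal as well. In its two halves use $(t_1,t_2)=(E_2/E_1,1/E_2)$ and $(E_1/E_2,1/E_1)$ instead. In each of these cones, $H$ is a smooth function of $(t_1,t_2)\in[0,1]^2$, and $E_1^{s_1}E_2^{s_2}=t_1^{\sigma_1}t_2^{\sigma_2}$. Here $(\sigma_1,\sigma_2)=(\pm s_1,\pm s_2)$ in a quadrant and $(-s_j,-s_1-s_2)$ in a half quadrant. Regarding $s_1$, $s_2$, $p$, $q$ as independent variables, let
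$$\mG(s_1,s_2;p,q)=\sum_{\text{cones}}\int_{[0,1]^2}t_1^{\sigma_1-1}t_2^{\sigma_2-1}H\,dt_1dt_2\,.$$
Each term is continued from $\Re\sigma_j>0$ by Taylor's formula. It is meromorphic, with at most simple poles along $\sigma_j=0,-1,-2,\dots$.

Substituting $s_j=s_j(p,q)$, we obtain a meromorphic function $\mG_\mC$ on $\mC$. For $\xi\in[7,8]$ we have $a>1$, so $a$ is not the slope of a crest. Hence all $\sigma_j$ belong to $i\R\setminus\{0\}$, and $\mG_\mC$ is regular there.

\begin{lemma}\label{lem:Mellin}
For every amplitude $\fa$,
$$\iint R[U,V]\Psi_\fa\,dxdy=-\frac1{|k_1\mu|}\int_7^8\fa\,\mG_\mC\,d\xi\,.$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:NF}, $R[U,V]=\pd_x(V^2-a_1^2U^2)+\mL\Theta_1$ with $\Theta_1=\Theta+\frac13a_1^2\Pi$. We have $\pd_y\Psi_\fa=\pd_x\widetilde\Psi_\fa$, where $\widetilde\Psi_\fa=\int\fa(\Phi_x\Phi^*-\Phi\Phi_x^*)\,d\xi$ obeys the same bounds as $\Psi_\fa$. By \eqref{eq:LPsi} and Green's formula,
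$$\iint_{|y|<y_0}\Psi_\fa\mL\Theta_1=3\Bigl[\int_\R(\Psi_\fa\pd_y\Theta_1+\widetilde\Psi_\fa\pd_x\Theta_1)\,dx\Bigr]_{-y_0}^{y_0}\,.$$
The gradient of $\Theta_1$ grows at most linearly, and it decays exponentially in $|x|\ge|y|$. So the right side tends to $0$ as $y_0\to\infty$, and
$$\iint R[U,V]\Psi_\fa=-\iint(V^2-a_1^2U^2)\pd_x\Psi_\fa\,.$$
The last integral converges absolutely, and $d\vartheta_1d\vartheta_2=|k_1\mu|\,dxdy$. Insert the factor $(t_1t_2)^\delta$ in each cone, apply Fubini's theorem, and let $\delta\downarrow0$.
\end{proof}

\subsection{A pole on the spectral curve}
We look for a pole of $\mG_\mC$ where $s_2=-1$. For $\nu\ne0$, the points of $\mC$ with $k(a-a_1)=\nu$ correspond to the roots of
\begin{equation}\label{eq:quartic}
k^4-k_1^2k^2+6a_1\nu k+3\nu^2=0\,.
\end{equation}
The condition $s_2=-1$ means $\nu=-\mu$, and then $k=s_1k_1-k_2$.

\begin{lemma}\label{lem:point}
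There exists $(p,q)\in\mC$ such that $s_2=-1$, $s_1\notin\{0,\pm1\}$, $p\ne q_2$ and $q\ne p_2$. If $A=0$, we can take $s_1\notin\R$.
\end{lemma}
\begin{proof}
For $\nu=-\mu$, the four roots of \eqref{eq:quartic} have sum $0$, and the sum of their squares is $2k_1^2$. One of them is $-k_2$, which gives $s_1=0$. At $k=\pm k_1-k_2$, the left side of \eqref{eq:quartic} equals
$$\pm3k_1k_2\{(a_1-a_2)^2-(k_1\mp k_2)^2\}\,.$$
If $A>0$, neither value is zero. Since $-k_2$ is not a quadruple root, some root has $s_1\notin\{0,\pm1\}$.

If $A=0$, then $k_1-k_2$ is a second root. The squares of the other two have the sum $2k_1^2-k_2^2-(k_1-k_2)^2$. By \eqref{eq:label}, one of $|k_2|$ and $|k_1-k_2|$ is at least $2|k_1|$, so this sum is negative. Hence these roots are not real.

Finally, suppose $p=q_2$. Then $s_1\vartheta_1=\theta(p_2)-\theta(q)$, so $p_2-q=s_1k_1\ne0$ and $p_2+q=a_1$. Since $\Omega(q)=\Omega(q_2)=\Omega(p_2)$, we have $(p_2,q)\in\mC$. This gives $s_1^2k_1^2=3-3a_1^2=k_1^2$, a contradiction. The case $q=p_2$ is excluded in the same way.
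\end{proof}

\begin{lemma}\label{lem:res}
Let $(p,q)$ be as in Lemma~\ref{lem:point}. Then $U_1\Psi^1(p_2,q_2)\pd_x\Psi^1(p,q)$ is a function of $\vartheta_1$ alone, and its residue at $\vartheta_1=i\pi$ is not zero.
\end{lemma}
\begin{proof}
Let $t=x+a_1y-i\pi/k_1$. Then $U_1=-2t^{-2}+\frac16k_1^2+\beta_2t^2+\beta_4t^4+\cdots$. Up to nonzero constant factors,
$$\Psi^1(p_2,q_2)=e^{\mu y}f(t)\,,\quad\Psi^1(p,q)=e^{-\mu y}g(t)\,,$$
where $f=\sum_{n\ge-2}f_nt^n$, $g=\sum_{n\ge-2}g_nt^n$ and $f_{-2}=g_{-2}=1$. Expanding \eqref{eq:Psi1}, we find $f_{-1}=g_{-1}=0$ and
\begin{equation}\label{eq:f0}
f_0=\frac{k_1^2}6-\frac14\Bigl(k_2^2+\frac{\mu^2}{k_2^2}\Bigr)\,,\quad g_0=\frac{k_1^2}6-\frac14\Bigl(k^2+\frac{\mu^2}{k^2}\Bigr)\,.
\end{equation}
By \eqref{eq:LPsi} for $U_1$, we have $f''''+6(U_1f')'-k_1^2f''+6a_1\mu f'+3\mu^2f=0$. That is,
$$(n-3)\Bigl\{n(n-5)(n+2)f_n+6a_1\mu f_{n-3}+6\sum_{j=2,4,\dots}\beta_j(n-2-j)f_{n-2-j}\Bigr\}+3\mu^2f_{n-4}=0\,.$$
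Taking $n=1,2,4$, we get
$$f_1=\frac{a_1\mu}2\,,\quad f_2=-\frac{\mu^2}8-\frac{\beta_2}2\,,\quad f_4=\frac{\mu^2(a_1^2+f_0)}8-\frac{\beta_4}2\,.$$
The same formulas hold for $g$ with $-\mu$ in place of $\mu$. Therefore
\begin{align*}
\res_{t=0}U_1fg'&=-2(4g_4+2f_0g_2+f_1g_1-2f_4)+\tfrac13k_1^2(g_2-f_2)-2\beta_2f_0-2\beta_4\\
&=\mu^2(f_0-g_0)\,.
\end{align*}

Now $k_2$ solves \eqref{eq:quartic} with $\nu=\mu$, and $k$ solves it with $\nu=-\mu$. Since $a_1\mu k_2\ne0$, we have $k\ne k_2$. Eliminating $a_1$ from the two equations and dividing by $k+k_2=s_1k_1$, we get $3(k^2k_2^2-\mu^2)=kk_2k_1^2(s_1^2-1)$. By \eqref{eq:f0},
$$f_0-g_0=\frac{k^2-k_2^2}4\Bigl(1-\frac{\mu^2}{k^2k_2^2}\Bigr)=\frac{k_1^3(k-k_2)}{12kk_2}\,s_1(s_1^2-1)\ne0\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonzero}]
Suppose that the integral vanishes for every amplitude. Taking all polynomials $P$ in Lemma~\ref{lem:Mellin}, we see that $\mG_\mC=0$ for $\xi\in[7,8]$. Since $\mC$ is connected, $\mG_\mC\equiv0$.

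As $E_2\to0$, we have $\log\tau=\log(1+E_1)+E_2\frac{1+AE_1}{1+E_1}+O(E_2^2)$. Moreover,
$$\pd_x\Bigl(E_2\frac{1+AE_1}{1+E_1}\Bigr)=\frac{A-1}{k_1}\Psi^1(p_2,q_2)\,,$$
and $A\ne1$ because $k_1k_2\ne0$. The operator $\pd_y-a_1\pd_x$ annihilates $E_1$ and multiplies $E_2$ by $\mu$. Hence
\begin{gather*}
V-a_1U=2\mu k_1^{-1}(A-1)\Psi^1(p_2,q_2)+O(E_2^2)\,,\quad V+a_1U=2a_1U_1+O(E_2)\,.
\end{gather*}
The leading term of $\Psi(p,q)$ is $(p-q_2)(q-p_2)\Psi^1(p,q)$. So $H=E_2H_1(E_1)+O(E_2^2)$, where $H_1$ is rational, vanishes at $0$ and $\infty$, and has its only pole at $E_1=-1$. When $s_2(p,q)=-1$, \eqref{eq:H} gives
\begin{equation}\label{eq:H1}
E_1^{s_1}H_1=4a_1\mu k_1^{-1}(A-1)(p-q_2)(q-p_2)\,U_1\Psi^1(p_2,q_2)\pd_x\Psi^1(p,q)\,.
\end{equation}

The function $Z=(s_2+1)\sin(\pi s_1)\,\mG$ is holomorphic near the point of Lemma~\ref{lem:point}. For $A=0$ we use here that $s_1+s_2\notin\Z$. Only the two quadrants in $\vartheta_2<0$ have a pole along $s_2=-1$. Hence, for $s_2=-1$ and $0<\Re s_1<1$,
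$$Z=\sin(\pi s_1)\int_\R e^{s_1\vartheta}H_1(e^\vartheta)\,d\vartheta=-\pi e^{-i\pi s_1}\res_{\vartheta=i\pi}e^{s_1\vartheta}H_1(e^\vartheta)\,,$$
as we see by shifting the line of integration by $2\pi i$. The equality of the outer terms extends in $s_1$ by analytic continuation. By \eqref{eq:label}, \eqref{eq:H1} and Lemma~\ref{lem:res}, $Z\ne0$ at our point of $\mC$. This contradicts $\mG_\mC\equiv0$.
\end{proof}

\section{Non-persistence of two-phase solitons}\label{sec:main}
We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $U$ be a two-phase soliton, that is, an elastic $2$-line soliton of O-type or P-type or a resonant Y-soliton. Let $K>0$ and $v\in(0,1)$. There exists $C_0>0$ such that if $\eps_n\to0$, $(\zeta_n,\varphi_n)\in\mW_{\eps_n}(K,v)$ and $\zeta_n\to U$ in the sense of distributions, then
$$\liminf_{n\to\infty}\eps_n^{-4}W(\zeta_n,\varphi_n)\ge C_0\,.$$
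\end{theorem}

\begin{corollary}\label{cor:main}
Let $U$, $K$ and $v$ be as above. There exists $\delta>0$ such that for $\eps<\delta$, no pure wave in $\mW_\eps(K,v)$ satisfies $|\zeta-U|<\delta$ on $\{x^2+y^2<\delta^{-2}\}$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Choose $\fa$ by Proposition~\ref{prop:nonzero}, and let $J\ne0$ be the value of the integral. If the lower limit is less than $1$, we pass to a subsequence which attains it and satisfies $W_n\le\eps_n^4$. Proposition~\ref{prop:wake} shows that the lower limit is at least $|J|^2/C^2$. So we can take $C_0=\min\{1,|J|^2/C^2\}$. If the corollary failed, we would have a sequence as in the theorem with $W_n=0$.
\end{proof}

\begin{remark}
The theorem is false for a $1$-line soliton. For $K$ large, the line solitary water waves with a fixed slope $|a|<v$ belong to $\mW_\eps(K,v)$ and are pure. The wake is thus created by the junction.
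\end{remark}

\begin{remark}
A wave which is even in $y$ is a flow along a vertical wall. The case $a_1=-a_2$ of O-type shows that the regular reflection of a solitary wave in the KP regime is never perfect.
\end{remark}

\section{Non-existence of exact resonant triads}
In this section, we treat Y-shaped waves without the assumptions \eqref{H1}--\eqref{H3}. We work in the physical variables, and the notation is independent of the preceding sections.

For small $\gamma>0$ there is an exponentially localized two-dimensional solitary wave of speed $c_*=\sqrt{1+\gamma}$ (\cite{FH,Mielke}). If $c_*=c\cos\theta$, we can turn it so that it moves in the direction $(\cos\theta,\sin\theta)$. It then solves \eqref{eq:WW}, and we call its translates line solitary waves with parameters $(\gamma,\theta)$.

A solution of \eqref{eq:WW} is a \emph{pure triad} if there are three line solitary waves $(\eta_j,\phi_j)$ with parameters $(\gamma_j,\theta_j)$, signs $\sigma_j$, and a partition of the plane into three sectors $S_j$, with the following properties. The crest direction $\mathbf t_j=\sigma_j(-\sin\theta_j,\cos\theta_j)$ is interior to $S_j$, and $-\mathbf t_j\notin\overline{S_j}$. As $|(X,Y)|\to\infty$ in $S_j$,
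$$|\eta-\eta_j|+\sup_{0\le s\le1}\bigl|\nabla\phi|_{z=s(1+\eta)}-\nabla\phi_j|_{z=s(1+\eta_j)}\bigr|=o(|(X,Y)|^{-1})\,.$$

\begin{theorem}\label{thm:Y}
There exists $\gamma_0>0$ such that for every speed $c$, there is no pure triad with $\gamma_1,\gamma_2,\gamma_3\in(0,\gamma_0)$.
\end{theorem}

To prove Theorem~\ref{thm:Y}, we recall some facts on the solitary wave. Let $M=\int\eta$ be its mass and $\Gamma=\phi(+\infty)-\phi(-\infty)$ its circulation. Let $E$ be its energy, $E_p$ its potential energy and $c_*^2N$ its kinetic energy. By \cite{LH}, its momentum is $c_*M$, and
\begin{equation}\label{eq:LH}
\Gamma=c_*(M-2N)\,,\quad3E_p=\gamma M\,,\quad c_*^2\frac{dN}{d\gamma}=\frac{dE_p}{d\gamma}\,.
\end{equation}
The center manifold reduction of \cite{Mielke} gives the wave as a homoclinic orbit of a reversible planar system of arbitrarily high finite smoothness. After the KdV scaling, this system is even in $\sqrt\gamma$ by reversibility. So $\gamma^{-1/2}M$ has as many derivatives as we wish near $\gamma=0$.

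In terms of the height $\delta$, the wave has the expansion (\cite{Fenton})
$$\eta=\delta\sech^2\k X\,(1-\tfrac34\delta\tanh^2\k X)+\cdots,\quad\k=\tfrac12\sqrt{3\delta}\,(1-\tfrac58\delta+\cdots),\quad\gamma=\delta-\tfrac1{20}\delta^2+\cdots.$$
We divide all the integral quantities by $4/\sqrt3$. Then $M=\gamma^{1/2}(1+\frac25\gamma+O(\gamma^2))$. By \eqref{eq:LH}, $(E-2N)'=2\gamma N'+N$, and with relative errors $O(\gamma^2)$,
\begin{equation}\label{eq:series}
N\simeq\tfrac13\gamma^{3/2}-\tfrac1{15}\gamma^{5/2}\,,\quad E-2N\simeq\tfrac8{15}\gamma^{5/2}-\tfrac4{35}\gamma^{7/2}\,,\quad\Gamma\simeq\gamma^{1/2}(1+\tfrac7{30}\gamma)\,.
\end{equation}

\begin{lemma}\label{lem:flux}
For a pure triad, let $c_j=c\cos\theta_j$ and $s_j=c\sin\theta_j$. Then
$$\sum\sigma_j\Gamma_j=\sum\sigma_js_jM_j=\sum\sigma_js_jE_j=\sum\sigma_jc_j(c^2M_j-E_j)=0\,.$$
\end{lemma}
\begin{proof}
The circulation of $\nabla\phi$ around a large circle on the bottom is zero, which gives the first relation. Let $\mathbf u=(\phi_X,\phi_Y)$ and $e=\frac12\eta^2+\frac12\int|\nabla\phi|^2dz$. By the conservation of mass, of energy (see \eqref{eq:energy}) and of transverse momentum, the horizontal fields
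$$\int\mathbf u\,dz-c\eta\mathbf e_1\,,\quad c\int\phi_X\mathbf u\,dz-ce\,\mathbf e_1\,,\quad\int\phi_Y(\mathbf u-c\mathbf e_1)\,dz+\Bigl(c\int\phi_X\,dz-e\Bigr)\mathbf e_2$$
are divergence free. Here $c\int\phi_Xdz-e$ is the depth integral of the pressure minus $\frac12$. So their fluxes through a large circle vanish. For the $j$-th line wave we have $\mathbf u\cdot\mathbf t_j=0$. Hence the three fluxes through the arc in $S_j$ converge to
$$\sigma_js_jM_j\,,\quad\sigma_js_jE_j\,,\quad\sigma_j(cc_jM_j-E_j\cos\theta_j)\,.$$
This gives the other relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
Let $t_j=\sigma_j\Gamma_j\ne0$, so that $t_1+t_2+t_3=0$. We use $\nu=\Gamma^2$ as the parameter. By \eqref{eq:series},
$$\gamma=\nu-\tfrac7{15}\nu^2+\cdots,\quad m(\nu):=\frac M\Gamma=1+\tfrac16\nu+\cdots,\quad n(\nu):=\frac{3E}{2M}=\nu-\tfrac4{15}\nu^2+\cdots.$$
The numbers $\nu_j=t_j^2$ are not all equal, and neither are the $n_j=n(\nu_j)$. By Lemma~\ref{lem:flux}, the vector $(t_jm_js_j)$ is orthogonal to $(1,1,1)$ and to $(n_j)$. Hence, for some $\lambda\in\R$,
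\begin{equation}\label{eq:cross}
t_1m_1s_1=\lambda(n_2-n_3)\quad\text{and cyclically.}
\end{equation}

First, we show that the triad is symmetric. Let $S=\nu_1+\nu_2+\nu_3$ and let $n[\cdot,\cdot]$ denote the divided difference. Since $(\nu_2-\nu_3)^2=\nu_1(2S-3\nu_1)$, \eqref{eq:cross} gives $s_j^2=\lambda^2\rho_j$, where
$$\rho_1=(2S-3\nu_1)\frac{n[\nu_2,\nu_3]^2}{m(\nu_1)^2}=(2S-3\nu_1)\bigl(1-\tfrac8{15}S+\tfrac15\nu_1+O(S^2)\bigr)$$
and cyclically. We have $s_j^2+\gamma_j=c^2-1$ for every $j$. So the determinant with rows $(1,\gamma_j,\rho_j)$ vanishes.

As a function of three independent variables $\nu_j$, this determinant is antisymmetric. Its cubic Taylor term is $-(\frac35+\frac75)\prod_{i<j}(\nu_j-\nu_i)$. By smoothness, it equals $(-2+o(1))\prod_{i<j}(\nu_j-\nu_i)$ near the origin. If $\gamma_0$ is small, two of the $\nu_j$ must therefore coincide, say $\nu_1=\nu_2$. Then $t_1=t_2=-t_3/2$, and $s_3=0$ by \eqref{eq:cross}.

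Next, we exclude the symmetric case. Put $g=c^2-1$. Then $\gamma_3=g$, and $\Gamma_3=2\Gamma_1$ gives $\gamma_1=\frac14g+\frac7{80}g^2+O(g^3)$. By \eqref{eq:LH},
$$F(\gamma):=c_*(c^2M-E)-c^2\Gamma=\sqrt{1+\gamma}\,\{2gN-(E-2N)\}\,.$$
The first and the last relations of Lemma~\ref{lem:flux} give $F(\gamma_3)=2F(\gamma_1)$. On the other hand, by \eqref{eq:series},
$$F(\gamma_3)=g^{5/2}\bigl(\tfrac2{15}+\tfrac1{21}g+O(g^2)\bigr)\,,\quad2F(\gamma_1)=g^{5/2}\bigl(\tfrac2{15}+\tfrac{23}{336}g+O(g^2)\bigr)\,.$$
The difference is $-\frac1{48}g^{7/2}+O(g^{9/2})$. It is not zero for small $g$, which is a contradiction.
\end{proof}

\appendix
\section{Proof of Lemmas~\ref{lem:exp} and \ref{lem:NF}}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Let $(u^0,w^0)=(\varphi_x,\varphi_y)|_{z=0}$. By \eqref{eq:Lap}, \eqref{H1} and Taylor's formula in $z$, for $m\le3$,
$$(\varphi_x,\varphi_y)=\sum_{j<m}\frac{(-\eps^2z^2\Delta_\eps)^j}{(2j)!}(u^0,w^0)+O(\eps^{2m})\,.$$
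The remainder may be differentiated once in $z$, and $8-2m$ times in $(x,y)$. By the choice of $\rho$, the difference $(u-u^0,w-w^0)$ is $O(\eps^4)$ in $C^4$ and $O(\eps^2)$ in $C^6$. So it suffices to prove the lemma for $(u^0,w^0)$, and we drop the superscript.

We have $\varphi_z=-\eps^2zu_x+O(\eps^4)$. Substituting into \eqref{eq:Ber} and iterating, we obtain, with remainders in $C^1$,
\begin{align*}
\zeta={}&u+\eps^2(u-\tfrac12u_{xx}-\tfrac13u^2)\\
&-\eps^4\{\tfrac12u_{xx}+\tfrac12u_{yy}-\tfrac1{24}u_{xxxx}+\tfrac13(u^2+uu_{xx}+u_x^2+w^2)\}+O(\eps^6)\,,\\
\int_0^h\varphi_x\,dz={}&u+\eps^2(\tfrac23u^2-\tfrac16u_{xx})\\
&+\eps^4(\tfrac23u^2-\tfrac23uu_{xx}-\tfrac29u^3-\tfrac16u_{yy}+\tfrac1{120}u_{xxxx})+O(\eps^6)\,,\\
\int_0^h\varphi_y\,dz={}&w+\eps^2(\tfrac23uw-\tfrac16w_{xx})+O(\eps^4)\,.
\end{align*}
Insert these in \eqref{eq:mass}, multiply by $3\eps^{-2}$, and use $w_{xxy}=u_{xyy}$.
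\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:NF}]
By \eqref{eq:B},
$$U_{yy}=-\tfrac13(U_{xx}+3U^2-3U)_{xx}\,,\quad(UV)_y=\pd_x(\tfrac12V^2-\tfrac13UU_{xx}+\tfrac16U_x^2-\tfrac23U^3+\tfrac12U^2)\,.$$
Hence
$$R[U,V]=\pd_x(-\tfrac4{15}U_{xxxx}-\tfrac83UU_{xx}+\tfrac13U_x^2+2V^2-2U^3+2U_{xx}+4U^2)\,.$$
Differentiating \eqref{eq:B}, we have $\mL U=\mL V=0$. The product rule and \eqref{eq:B} then give
\begin{gather*}
\mL\Pi=\pd_x(3U^2)\,,\quad\mL U_x=-\pd_x(6U_x^2)\,,\quad\mL(xU+yV)=\pd_x(2U_{xx}+3U^2)\,,\\
\mL(\Pi U)=\pd_x(3V^2+4UU_{xx}+3U_x^2+6U^3-3U^2)\,,\\
3\mL(UV)=6\pd_x(U_{xx}V_x+2U_xV_{xx})=-\mL V_{xx}\,.
\end{gather*}
By the last identity,
\begin{align*}
\mL\{y(V_{xx}+3UV)\}&=6\pd_y(V_{xx}+3UV)\\
&=\pd_x(-2U_{xxxx}-18UU_{xx}-9U_x^2+9V^2-12U^3+6U_{xx}+9U^2)\,.
\end{align*}
Adding these with the coefficients in $\Theta$, we get $\mL\Theta=R[U,V]-\pd_x(V^2)$.
\end{proof}

\end{document}
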